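\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\title{The best constants in the Korn interpolation and second inequalities in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harutyunyan proved the $L^p$ Korn interpolation and second inequalities in thin domains with the optimal power of the thickness $h$. We determine the constants in front of that power. For every $1<p<\infty$ and in every dimension $d+1\ge3$, the best constant in the interpolation inequality is an explicit multiple of a scalar Gagliardo--Nirenberg constant. In $L^2$ it is $4\sqrt3$ for every closed shell of thickness $h$, and $8\sqrt3$ for every such shell with a smooth free edge. The mid-surface only has to be $C^{1,1}$, and no principal coordinates are needed. We also find the exact asymptotics of the optimal constant in Korn's second inequality in $L^2$, which does depend on the curvature, and in Korn's first inequality for closed elliptic shells. Finally, we prove a nonlinear interpolation inequality in the bending regime with only the normal displacement in the product term, and show that it fails without a restriction on the deformation.
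\end{abstract}

\section{Introduction}
\label{sec:1}

Let $S\subset\R^{d+1}$, $d\ge2$, be a compact hypersurface with unit normal $n$, and let $h>0$ be small. We consider the thin domains
\begin{equation}
\label{1.1}
\Omega^h=\{x+tn(x)\ :\ x\in S\setminus\partial S,\ -g_1^h(x)<t<g_2^h(x)\},
\end{equation}
where, for fixed positive numbers $c_0,c_1,c_2$,
\begin{equation}
\label{1.2}
c_0h\le g_i^h\le c_1h,\qquad \operatorname{Lip}(g_i^h)\le c_2,\qquad i=1,2.
\end{equation}
The choice $g_1^h=g_2^h=h/2$ gives the shell of thickness $h$. The rigidity of such a body is measured by how well the strain $e(u)=\sym\nabla u$ controls the gradient of a displacement $u$. The two classical measures are the optimal constants in Korn's first and second inequalities,
\begin{equation}
\label{1.3}
\min_{B^T=-B}\|\nabla u-B\|_2^2\le K_I(\Omega^h)\|e(u)\|_2^2,\qquad
\|\nabla u\|_2^2\le K_{II}(\Omega^h)\big(\|u\|_2^2+\|e(u)\|_2^2\big),
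\end{equation}
and both blow up as $h\to0$. A main tool for finding the rates is the Korn interpolation inequality, introduced by Grabovsky and Harutyunyan \cite{GH} for cylindrical shells. Harutyunyan proved it for general thin domains, in $L^2$ in \cite{H2} and in $L^p$ in \cite{H3}. The main theorem of \cite{H3} is the following: \textit{Let $1<p<\infty$, let $S\subset\R^3$ be a $C^3$ surface covered by finitely many Lipschitz patches with principal coordinates, and let $\operatorname{Lip}(g_i^h)\le c_2h$. Then for small $h$ and all $u\in W^{1,p}(\Omega^h,\R^3)$,}
\begin{equation}
\label{1.4}
\|\nabla u\|_p^2\le C\left(\frac{\|u\cdot n\|_p\|e(u)\|_p}{h}+\|u\|_p^2+\|e(u)\|_p^2\right),
\end{equation}
\textit{and the power of $h$ cannot be improved.} It is also shown there that $K_{II}$ is of order $1/h$. Yao \cite{Yao} dispensed with principal coordinates when $p=2$ and $u\cdot n$ vanishes on the lateral boundary. For clamped or closed elliptic shells $K_I$ is of order $1/h$ as well \cite{H1,Yao}. In the nonlinear setting of Friesecke, James and M\"uller \cite{FJM}, Harutyunyan \cite{H4} proved, for bi-Lipschitz mid-surfaces, that
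\begin{equation}
\label{1.5}
\|\nabla u\|_p^2\le C\left(\frac{\|u\|_p\|D\|_p}{h}+\|u\|_p^2+\|D\|_p^2\right),
\end{equation}
where $D$ is the distance from $\Id+\nabla u$ to the proper rotations. Here the whole displacement enters the product, so (\ref{1.5}) does not imply (\ref{1.4}). Recent nonlinear estimates for clamped hyperbolic shells are due to Chen and Yao \cite{CY}. All these results identify powers of $h$ and leave the constants undetermined. The exact results that we know of for thin bodies concern Korn's first inequality in special geometries, such as spherical shells \cite{ADP} and straight rods \cite{PT}.

In this paper we find the best coefficient of the product term in (\ref{1.4}) for all $p$, under weaker assumptions on the domain (Theorem~\ref{th:3.1}). We also find the limit of $hK_{II}$ (Theorem~\ref{th:3.2}) and, for closed elliptic shells, the limit of $hK_I$ (Corollary~\ref{cor:3.3}). Theorem~\ref{th:3.4} answers the question whether $u$ can be replaced by $u\cdot n$ in the product in (\ref{1.5}).

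The proofs in \cite{H2,H3} pass through harmonic functions on cross sections and lose a constant factor at several points. We work instead with three moments of $u$ across the thickness. These are the variables of Reissner--Mindlin plate theory, and similar moments underlie Griso's decomposition of displacements \cite{Griso}. Two things keep the constant exact: the weight in the moments is chosen to be extremal in H\"older's inequality, and the transverse shear is removed by a mollification that costs only a factor $1+\eps$ (Lemma~\ref{lem:4.2}). The division into cells of size $h$ is taken from \cite{KV,FJM}. Our test fields are of Kirchhoff--Love type, as are those of \cite{H1,H3}.

\section{Notation}
\label{sec:2}

Throughout, $S$ is a compact part of an embedded $C^{1,1}$ hypersurface, and $\partial S$ is Lipschitz or empty. That is, each $x\in S$ is the origin of Cartesian coordinates in which the hypersurface is locally a graph
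$$r(z)=(z,f(z)),\qquad z=(z',z_d)\in\R^d,\quad f\in C^{1,1},\quad f(0)=0,\quad\nabla f(0)=0,$$
and $S$ is locally the part of the graph over $\overline{E_x}$. Here $E_x$ is either $\R^d$ or an epigraph $\{z_d>q(z')\}$, with $q\colon\R^{d-1}\to\R$ Lipschitz and $q(0)=0$. For small $h$ the map $(x,t)\mapsto x+tn(x)$ in (\ref{1.1}) is injective. In a chart we let $n$ point upwards, exchanging $g_1^h$ and $g_2^h$ if necessary, so orientability plays no role. As in \cite{H3}, the symbol $u_t=u\cdot n$ denotes the normal component. If $S$ is $C^2$, we write $\Pi_x=\nabla^2f(0)$ for the second fundamental form at $x$.

We call $\partial S$ \emph{piecewise $C^{1,1}$} if for each $x\in S$ some $C^{1,1}$ diffeomorphism $\Psi$, with $\Psi(0)=0$ and $\nabla\Psi(0)=\Id$, maps $E_x$ near the origin onto a cone $T_x$, which is again $\R^d$ or a Lipschitz epigraph. This includes the case $\partial S=\emptyset$. For the statements on best constants we assume that the thickness has a limiting profile:
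\begin{equation}
\label{2.1}
g_i^h/h\to g_i\quad\text{uniformly on $S$ as $h\to0$},\qquad \tau:=g_1+g_2 .
\end{equation}

Matrices carry the Frobenius norm. We put $\|F\|_p=(h^{-1}\int_{\Omega^h}|F|^p)^{1/p}$; the factor $h^{-1}$ does not affect (\ref{1.3})--(\ref{1.5}). For a function of $z\in\R^d$ we write $|F|_p$ for its $L^p$ norm on its domain. Given $E$ as above and $0<\rho\le\infty$, let $W^{m,p}_\rho(E)$ consist of the functions in $W^{m,p}(E)$ that vanish outside a compact subset of the ball $B_\rho$. No condition is imposed on $\partial E$. For a symmetric $d\times d$ matrix $\Pi$ define
\begin{equation}
\label{2.2}
\gamma_p(E,\rho)=\sup_w\frac{|\nabla w|_p^2}{|w|_p\,|\nabla^2w|_p},\qquad
\eta(E,\Pi,\rho)=\sup_{w,v}\frac{|\nabla w|_2^2}{N_\Pi(w,v)\,|\nabla^2w|_2},
\end{equation}
where
$$N_\Pi(w,v)^2=|w|_2^2+|e(v)-w\Pi|_2^2 .$$
The suprema are over $0\ne w\in W^{2,p}_\rho(E)$ and $v\in W^{1,2}_\rho(E,\R^d)$, with $p=2$ in the second one. Both are monotone in $\rho$, and we set
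$$\gamma_p(x)=\lim_{\rho\to0}\gamma_p(E_x,\rho),\qquad \eta(x)=\lim_{\rho\to0}\eta(E_x,\Pi_x,\rho).$$
Finally, with $P_\xi=\Id-\xi\otimes\xi$, let
$$\mu(x)=\min_{\xi\in\R^d,\,|\xi|=1}|P_\xi\Pi_xP_\xi| .$$
If $d=2$ and $\kappa_1,\kappa_2$ are the principal curvatures, then $\mu=\min(|\kappa_1|,|\kappa_2|)$ where $\kappa_1\kappa_2>0$, and $\mu=0$ elsewhere.

We will use the following known result: \textit{Let $1<p<\infty$, $m\ge2$, and let $V\subset\R^m$ be the image of an open cube of any size under an $L$-bi-Lipschitz map. Then for all $y\in W^{1,p}(V,\R^m)$,}
\begin{equation}
\label{2.3}
\begin{split}
\min_{R\in SO(m)}\|\nabla y-R\|_{L^p(V)}&\le C\|\dist(\nabla y,SO(m))\|_{L^p(V)},\\
\min_{B^T=-B}\|\nabla y-B\|_{L^p(V)}&\le C\|e(y)\|_{L^p(V)},
\end{split}
\end{equation}
\textit{where $C=C(m,p,L)$.} The first estimate is from \cite{FJM,CS}; for its uniformity see \cite{NR} or \cite[Section~2.1]{EPT}. The second is its linearization.

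\section{Main results}
\label{sec:3}

In all statements $S$ is as in Section~\ref{sec:2} and (\ref{1.2}) holds. The constants never depend on $h$ or on the vector field, and no boundary conditions are imposed.

\begin{theorem}[Korn's interpolation inequality with the best constant]
\label{th:3.1}
Let $1<p<\infty$. There are $K,C,h_0>0$ such that
\begin{equation}
\label{3.1}
\|\nabla u\|_p^2\le \frac Kh\,\|u_t\|_p\|e(u)\|_p+C\big(\|u\|_p^2+\|e(u)\|_p^2\big)
\end{equation}
for all $h\in(0,h_0)$ and $u\in W^{1,p}(\Omega^h,\R^{d+1})$. Assume moreover (\ref{2.1}), and put
\begin{equation}
\label{3.2}
K_*=4(p+1)^{1/p}\,\sup_{x\in S}\frac{\gamma_p(x)}{\tau(x)} .
\end{equation}
Then such $C$ and $h_0$ exist for every $K>K_*$ and for no $K<K_*$. If $p=2$ and $\partial S$ is $C^{1,1}$ or empty, then
\begin{equation}
\label{3.3}
K_*=\max\left\{\frac{4\sqrt3}{\min_S\tau},\ \frac{8\sqrt3}{\min_{\partial S}\tau}\right\},
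\end{equation}
where the second entry is omitted when $\partial S=\emptyset$.
\end{theorem}

The curvature of $S$ does not enter $K_*$. It does enter the constant in Korn's second inequality.

\begin{theorem}[The optimal constant in Korn's second inequality]
\label{th:3.2}
Let $S$ be of class $C^2$ and assume (\ref{2.1}). Then
\begin{equation}
\label{3.4}
\limsup_{h\to0}hK_{II}(\Omega^h)=2\sqrt3\,\sup_{x\in S}\frac{\eta(x)}{\tau(x)},
\end{equation}
and the limit exists if $\partial S$ is piecewise $C^{1,1}$. If $\partial S=\emptyset$, then
\begin{equation}
\label{3.5}
\lim_{h\to0}hK_{II}(\Omega^h)=\max_{S}\frac{2\sqrt3}{\tau\sqrt{1+\mu^2}} .
\end{equation}
\end{theorem}

\begin{corollary}[The optimal constant in Korn's first inequality]
\label{cor:3.3}
Let $S\subset\R^3$ be a smooth closed connected surface of positive Gaussian curvature, and assume (\ref{2.1}). Then
$$\lim_{h\to0}hK_I(\Omega^h)=\max_S\frac{2\sqrt3}{\tau\min(|\kappa_1|,|\kappa_2|)} .$$
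\end{corollary}

Together with Lemma~\ref{lem:4.3} below, these results give the following values for $p=2$ and smooth connected shells of thickness $h$ in $\R^3$.
\begin{itemize}
\item[1.] Closed elliptic shells whose smallest principal curvature is $\kappa>0$: here $K_*=4\sqrt3$, $hK_{II}\to2\sqrt3/\sqrt{1+\kappa^2}$ and $hK_I\to2\sqrt3/\kappa$.
\item[2.] All other closed shells: $K_*=4\sqrt3$ and $hK_{II}\to2\sqrt3$.
\item[3.] Shells with a smooth edge: $K_*=8\sqrt3$. If the normal curvature of the edge vanishes somewhere, as it does for a plate, then $hK_{II}\to4\sqrt3$.
\end{itemize}
We do not have closed forms for $\gamma_p$ when $p\ne2$, or for $\eta$ at a general boundary point. We also do not decide whether (\ref{3.1}) holds with $K=K_*$.

The last theorem concerns finite deformations. Applying it to $R^T(y-b)$ gives the corresponding statement relative to any rigid motion $Rx+b$. We write $s_-=\max(-s,0)$.

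\begin{theorem}[Nonlinear interpolation inequality]
\label{th:3.4}
Let $1<p<\infty$. For $y\in W^{1,p}(\Omega^h,\R^{d+1})$ put $u(x)=y(x)-x$ and $D=\dist(\nabla y,SO(d+1))$.
\begin{itemize}
\item[(i)] There are $C,h_0>0$ such that for all $h\in(0,h_0)$ and all $y$,
\begin{equation}
\label{3.6}
\|\nabla u\|_p^2\le C\left(\frac{\|u_t\|_p\|D\|_p}{h}+\|u\|_p^2+\|D\|_p^2+\|(n\cdot\nabla y\,n)_-\|_p^2\right).
\end{equation}
\item[(ii)] Let $p\ge d$ and $\Lambda>0$. For deformations with $\|D\|_p\le\Lambda h$ the last term in (\ref{3.6}) can be omitted, with $C$ and $h_0$ depending also on $\Lambda$.
\item[(iii)] For no $p$ can the last term be omitted in general, even for injective orientation preserving deformations of a plate.
\end{itemize}
\end{theorem}

For $p=d=2$ the hypothesis in (ii) reads $\int_{\Omega^h}D^2\le\Lambda^2h^3$. It covers the bending regime and all regimes of lower energy.

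\section{Inequalities in the tangent plane}
\label{sec:4}

In this section $E$ is $\R^d$ or a Lipschitz epigraph $\{z_d>q(z')\}$. In the first two lemmas $C$ depends only on $d$, $p$ and $\operatorname{Lip}(q)$. A \emph{cell} is the image of an axis-parallel cube in $\{z_d>0\}$ under the shear $z\mapsto(z',z_d+q(z'))$, or simply such a cube, placed anywhere, if $E=\R^d$. The estimates (\ref{2.3}) hold on all cells with one constant.

Choose an open cone $\mathcal C$ with $E+\mathcal C\subset E$, and a function $0\le\zeta\in C_c^\infty(\mathcal C\cap B_1)$ with $\int\zeta=1$. The one-sided mollification $F^\delta(z)=\int\zeta(y)F(z+\delta y)\,dy$ is defined on all of $E$. It commutes with derivatives, maps $W^{1,p}_\rho(E)$ into $W^{2,p}_{\rho+\delta}(E)$, and satisfies
\begin{equation}
\label{4.1}
|F^\delta|_p\le|F|_p,\qquad|\nabla F^\delta|_p\le\frac{C_0}{\delta}|F|_p,\qquad|F-F^\delta|_p\le\delta|\nabla F|_p .
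\end{equation}

\begin{lemma}
\label{lem:4.1}
For $F\in W^{1,p}_\rho(E)$ and $v\in W^{1,p}_\rho(E,\R^d)$ one has
\begin{equation}
\label{4.2}
|F|_p\le2\rho|\nabla F|_p,\qquad|\nabla v|_p\le C|e(v)|_p .
\end{equation}
Moreover, $0<\gamma_p(\R^d,\infty)\le\gamma_p(E,\rho)\le C$ and
$$(1+|\Pi|^2)^{-1/2}\gamma_2(E,\rho)\le\eta(E,\Pi,\rho)\le\gamma_2(E,\rho).$$
\end{lemma}

\begin{proof}
The first inequality follows by integrating upwards in $z_d$. For the second, apply (\ref{2.3}) on a cell that contains $\{v\neq0\}$ and is so large that $v$ vanishes on half of it. The $L^p$ norm of the skew matrix on that cell is then also bounded by $C|e(v)|_p$.

By (\ref{4.1}), $|\nabla w|_p\le C_0|w|_p/\delta+\delta|\nabla^2w|_p$ for all $\delta>0$, so $\gamma_p(E,\rho)\le4C_0$. Both quotients in (\ref{2.2}) are invariant under translations and under the scaling
\begin{equation}
\label{4.3}
w_\lambda(z)=w(z/\lambda),\qquad v_\lambda(z)=\lambda v(z/\lambda).
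\end{equation}
Any compactly supported function on $\R^d$ can thus be moved into $E\cap B_\rho$, which gives the lower bound for $\gamma_p$. The bounds for $\eta$ follow from the choice $v=0$ and from $N_\Pi(w,v)\ge|w|_2$.
\end{proof}

The next lemma is the main step. It allows one to replace $-\nabla w$ in (\ref{2.2}) by an independent vector field without changing the leading constant.

\begin{lemma}
\label{lem:4.2}
Let $\eps\in(0,1)$, $\rho<\infty$, $w\in W^{1,p}_\rho(E)$ and $\phi\in W^{1,p}_\rho(E,\R^d)$. Then
\begin{equation}
\label{4.4}
|\phi|_p\le\Big((1+\eps)\,\gamma_p(E,2\rho)\,|w|_p\,|e(\phi)|_p\Big)^{1/2}+\frac C\eps|\nabla w+\phi|_p .
\end{equation}
If $p=2$, then for every $v\in W^{1,2}_\rho(E,\R^d)$ also
\begin{equation}
\label{4.5}
|\phi|_2\le\Big((1+\eps)\,\eta(E,\Pi,2\rho)\,N_\Pi(w,v)\,|e(\phi)|_2\Big)^{1/2}+\frac C\eps|\nabla w+\phi|_2 .
\end{equation}
\end{lemma}

\begin{proof}
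Put $b=|e(\phi)|_p$ and $s=|\nabla w+\phi|_p$. If $b=0$ then $\phi=0$ by (\ref{4.2}), and if $s=0$ the claims follow from (\ref{2.2}). Otherwise let $\delta=C_0s/(\eps b)$. If $\delta\ge\rho$, then (\ref{4.2}) gives $|\phi|_p\le C\delta b\le Cs/\eps$ and we are done.

If $\delta<\rho$, then $w^\delta\in W^{2,p}_{2\rho}(E)$ and
$$\nabla^2w^\delta=-e(\phi)^\delta+e\big((\nabla w+\phi)^\delta\big).$$
Hence $|\nabla^2w^\delta|_p\le b+C_0s/\delta=(1+\eps)b$. By (\ref{4.1}) and (\ref{4.2}),
$$|\phi|_p\le|\nabla w^\delta|_p+|(\nabla w+\phi)^\delta|_p+|\phi-\phi^\delta|_p\le|\nabla w^\delta|_p+s+C\delta b .$$
Now estimate $|\nabla w^\delta|_p$ by (\ref{2.2}), using $|w^\delta|_p\le|w|_p$ and $N_\Pi(w^\delta,v^\delta)\le N_\Pi(w,v)$.
\end{proof}

\begin{lemma}
\label{lem:4.3}
If $\partial S$ is piecewise $C^{1,1}$, then $\gamma_p(x)=\gamma_p(T_x,\infty)$ and $\eta(x)=\eta(T_x,\Pi_x,\infty)$. At interior points of $S$,
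\begin{equation}
\label{4.6}
\gamma_2(x)=1,\qquad\eta(x)=(1+\mu(x)^2)^{-1/2}.
\end{equation}
At boundary points where $T_x$ is a half-space with inner unit normal $\nu$,
\begin{equation}
\label{4.7}
\gamma_2(x)=2,\qquad 2(1+|P_\nu\Pi_xP_\nu|^2)^{-1/2}\le\eta(x)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
For functions supported in $B_\rho$ one has, pointwise,
$$|\nabla^2(w\circ\Psi)-(\nabla^2w)\circ\Psi|\le C(\rho|\nabla^2w|+|\nabla w|)\circ\Psi,\qquad
|e(v\circ\Psi)-e(v)\circ\Psi|\le C\rho|\nabla v|\circ\Psi .$$
By (\ref{4.2}), $|\nabla w|_p\le2\rho|\nabla^2w|_p$ and $|\nabla v|_2\le CN_\Pi(w,v)$. So composition with $\Psi$, and likewise with $\Psi^{-1}$, changes each of the norms in (\ref{2.2}) by a factor $1+O(\rho)$. On a cone the suprema do not depend on $\rho$, by (\ref{4.3}). This proves the first claim.

Write $\Pi=\Pi_x$. On $\R^d$, Plancherel's theorem gives $|\nabla w|_2^2\le|w|_2|\nabla^2w|_2$. At a frequency with direction $\xi$ we have $P_\xi\widehat{e(v)}P_\xi=0$, and therefore $|e(v)-w\Pi|_2\ge\mu|w|_2$. This gives the upper bounds in (\ref{4.6}). For each unit vector $\xi$ there is a vector $b_\xi$ with $\Pi-P_\xi\Pi P_\xi=\sym(b_\xi\otimes\xi)$. Take $\xi$ realizing $\mu$, a function $0\neq\chi\in C_c^\infty(\R^d)$, and
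$$w=\chi\cos(j\xi\cdot z),\qquad v=j^{-1}\chi\sin(j\xi\cdot z)\,b_\xi .$$
Then $e(v)-w\Pi=-wP_\xi\Pi P_\xi+O(1/j)$, and letting $j\to\infty$ gives equality in (\ref{4.6}).

For (\ref{4.7}) rotate so that $T_x=\{z_d>0\}$. The Hardy--Littlewood inequality \cite[Theorem~259]{HLP} states that $|F'|_2^2\le2|F|_2|F''|_2$ on $(0,\infty)$, with $2$ the best constant. It extends to complex $F$ by the Cauchy--Schwarz inequality. Take the Fourier transform of $w$ in $z'$. At a frequency of length $k$, let $\alpha_j$ be the $L^2(0,\infty)$ norm of $\partial_d^j\hat w$. Since $\alpha_1^2\le2\alpha_0\alpha_2$,
$$(\alpha_1^2+k^2\alpha_0^2)^2\le4\alpha_0^2\,(\alpha_2^2+2k^2\alpha_1^2+k^4\alpha_0^2).$$
Taking square roots and integrating over the frequencies gives $|\nabla w|_2^2\le2|w|_2|\nabla^2w|_2$, and with it both upper bounds. For the lower bounds take an almost extremal $F\in C_c^\infty([0,\infty))$, a function $0\ne\chi\in C_c^\infty(\R^{d-1})$, and
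$$w=\chi(z'/j)F(z_d),\qquad v=-\chi(z'/j)\,b_\nu\int_{z_d}^\infty F ,$$
and let $j\to\infty$.
\end{proof}

\section{Proof of the main results}
\label{sec:5}

Fix $x\in S$ and its chart, and write $E=E_x$. For small $\rho>0$ choose a cell $\omega=\omega_\rho$ with $E\cap B_\rho\subset\omega\subset B_{C\rho}$, where $C$ does not depend on $\rho$. Put
$$J(z)=\big(-g_1^h(r(z)),\,g_2^h(r(z))\big),\qquad\cD=\{(z,t):z\in\omega,\ t\in J(z)\},$$
and $\|F\|_\cD=(h^{-1}\int_\cD|F|^p\,dz\,dt)^{1/p}$. Let $\Phi(z,t)=r(z)+tn(z)$ and $a_i=\partial_ir$, and let $A(z)$ be the matrix with columns $a_1,\dots,a_d,n$. It is Lipschitz in $z$, and on $\cD$ we have $A=\Id+O(\rho)$ and $\nabla\Phi=\Id+O(\rho+h)$. Consequently, changing variables by $\Phi$, multiplying a vector by $A^T$, or replacing a matrix $F$ by $A^TFA$ changes norms only by a factor $1+O(\rho+h)$.

For $u\in W^{1,p}(\Omega^h,\R^{d+1})$ set
$$U=u\circ\Phi,\qquad G=(\nabla u)\circ\Phi,\qquad \hat U=A^TU=(u',u_t),\qquad H_{ij}=a_i\cdot(\sym G)a_j ,$$
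where $u'=(a_i\cdot U)_{i\le d}$ and $i,j\le d$. From $\partial_jU=G(a_j+t\partial_jn)$ and $\partial_tU=Gn$ we get
\begin{equation}
\label{5.1}
\nabla\hat U=
\begin{bmatrix}\nabla_zu'&\partial_tu'\\ (\nabla_zu_t)^T&\partial_tu_t\end{bmatrix}
=A^TGA+\begin{bmatrix}U_{d+1}\nabla^2f&0\\ (U\cdot\partial_jn)_{j\le d}&0\end{bmatrix}+O(h|G|),
\end{equation}
with no error in the last column. Below, $C$ may depend on $x$, $\rho$ and $\eps$, and $h$ is small in terms of these.

\begin{lemma}
\label{lem:5.1}
There is a field $\bar G=\bar G(z)$ of skew matrices on $\omega$ with $\|G-\bar G\|_\cD\le C\|e(u)\|_p$. With $D$ as in Theorem~\ref{th:3.4}, there are also a field $R\colon\omega\to SO(d+1)$ and a Lipschitz matrix field $\tilde R$ on $\omega$ such that
\begin{equation}
\label{5.2}
\|\Id+G-R\|_\cD+|R-\tilde R|_p+h|\nabla\tilde R|_p\le C\|D\|_p .
\end{equation}
\end{lemma}

\begin{proof}
This is the argument of \cite{KV,FJM}. Divide $\omega$ into a grid of cells $\omega^\alpha$ with common side between $h$ and $2h$. By (\ref{1.2}), the map
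$$(z,s)\mapsto\Big(z,\,-g_1^h+\frac sh(g_1^h+g_2^h)\Big),\qquad0<s<h,$$
is bi-Lipschitz uniformly in $h$. Hence (\ref{2.3}) holds with a uniform constant on the part of $\Omega^h$ over each $\omega^\alpha$, and over each block of $2^d$ cells with a common vertex. On $\omega^\alpha$ let $\bar G$ and $R=R_\alpha$ be the matrices given by (\ref{2.3}). If two cells touch, then (\ref{2.3}) over a block containing both bounds $h^{d+1}|R_\alpha-R_{\alpha'}|^p$ by $C$ times the integral of $D^p$ over that block. Put $\tilde R=\sum\zeta_\alpha R_\alpha$, where $\{\zeta_\alpha\}$ is a partition of unity with $|\nabla\zeta_\alpha|\le C/h$ and $\zeta_\alpha$ supported in the cells touching $\omega^\alpha$. Summing over $\alpha$ gives all the estimates.
\end{proof}

We now introduce the moments. Let $I$ be an interval with midpoint $t_0$ such that
\begin{equation}
\label{5.3}
I\subset J(z),\qquad|I|=\sigma h,\qquad|J(z)|\le\beta\sigma h\qquad\text{for all }z\in\omega,
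\end{equation}
where $\sigma$ and $\beta$ do not depend on $h$. Write $\av F$ for the average of $F$ over $t\in I$, and put
$$k(t)=\frac{p+1}{p|I|}\left(1-\Big|\frac{2(t-t_0)}{|I|}\Big|^p\right).$$
This weight vanishes on $\partial I$, has integral $1$, and satisfies $0\le k\le C/h$ and $|k'|\le C/h^2$. A direct calculation gives $\|k'\|_{L^{p/(p-1)}(I)}=2(p+1)^{1/p}|I|^{-1-1/p}$, so that
\begin{equation}
\label{5.4}
\Big|\int_Ik'F\,dt\Big|\le\frac{2(p+1)^{1/p}}{\sigma h}\av{|F|^p}^{1/p}.
\end{equation}
The three moments are
\begin{equation}
\label{5.5}
v=\av{u'},\qquad w=\int_Iku_t\,dt,\qquad\phi=\int_Ik\,\partial_tu'\,dt=-\int_Ik'u'\,dt .
\end{equation}
All of them belong to $W^{1,p}(\omega)$. By a \emph{cutoff} we mean a Lipschitz function $\chi\colon\overline E\to[0,1]$, independent of $h$, that vanishes outside a compact subset of $B_\rho$. We regard it also as a function on $\Omega^h$ that is constant along normals. We abbreviate
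$$X=\|\nabla u\|_p,\qquad Q=\|u\|_p+\|e(u)\|_p+hX .$$

\begin{lemma}
\label{lem:5.2}
Given $\eps\in(0,1)$, for all sufficiently small $\rho$, every cutoff $\chi$ and all small $h$,
\begin{align}
|v|_p+|\nabla v|_p&+|w|_p+|\nabla w+\phi|_p\le CQ,\label{5.6}\\
\sigma^{1/p}|\chi w|_p&\le(1+\eps)\|\chi u_t\|_p+Ch\|e(u)\|_p,\label{5.7}\\
\sigma^{1/p}|e(\chi\phi)|_p&\le(1+\eps)\frac{2(p+1)^{1/p}}{\sigma h}\|\chi e(u)\|_p+CX,\label{5.8}\\
\|\chi\nabla u\|_p&\le(1+\eps)\sqrt2\,(\beta\sigma)^{1/p}|\chi\phi|_p+CQ,\label{5.9}
\end{align}
where $C$ may also depend on $\chi$, $\sigma$ and $\beta$.
\end{lemma}

\begin{proof}
By (\ref{5.1}),
\begin{equation}
\label{5.10}
e(v)=\av H+\av{U_{d+1}}\nabla^2f+O(h\av{|G|}),
\end{equation}
$$\partial_iw+\phi_i=2\int_Ik\,a_i\cdot(\sym G)n\,dt+O\big(\av{|U|+h|G|}\big).$$
These identities and Korn's second inequality on the fixed Lipschitz domain $\omega$ give (\ref{5.6}). Since $\partial_tu_t=n\cdot(\sym G)n$, we have $|w-u_t|\le\int_I|\sym G|\,dt$ for $t\in I$, which gives (\ref{5.7}).

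Next integrate the symmetrized upper left block of (\ref{5.1}) against $-k'$. The curvature term is of lower order, because $-\int_Ik'U\,dt=\int_IkGn\,dt$. Using also $|\phi|\le C\av{|G|}$, we obtain
\begin{equation}
\label{5.11}
e(\chi\phi)=-\chi\int_Ik'H\,dt+O(\av{|G|}),
\end{equation}
and (\ref{5.8}) follows from (\ref{5.4}).

Finally, the matrix $B=A^T\bar GA$ is skew and independent of $t$. By (\ref{5.1}) and Lemma~\ref{lem:5.1},
$$|B_{ij}-\partial_jv_i|_p+|B_{i,d+1}-\phi_i|_p\le CQ,\qquad i,j\le d .$$
With (\ref{5.6}) this gives $|\chi B|_p\le\sqrt2|\chi\phi|_p+CQ$. Since $\|\chi\nabla u\|_p\le(1+\eps)\|\chi B\|_\cD+CQ$ and $|J(z)|\le\beta\sigma h$, we get (\ref{5.9}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.1}]
\textbf{Step 1. The inequality.} Apply (\ref{4.4}) to $\chi w$ and $\chi\phi$. By (\ref{5.6}), $|\nabla(\chi w)+\chi\phi|_p\le CQ$. In the product of (\ref{5.7}) and (\ref{5.8}), all terms except the leading one are at most $CQ(Q+X)$. Hence (\ref{5.9}) gives
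\begin{equation}
\label{5.12}
\|\chi\nabla u\|_p\le\Big(\frac{K_x}h\|\chi u_t\|_p\|\chi e(u)\|_p\Big)^{1/2}+C\sqrt{Q(Q+X)},
\end{equation}
where
$$K_x=4(1+\eps)^5(p+1)^{1/p}\beta^{2/p}\,\frac{\gamma_p(E,2\rho)}{\sigma}.$$

Cover $S$ by finitely many of the neighborhoods $r(\overline E\cap B_\rho)$, with centers $x_j$, and choose cutoffs with $\sum_j\chi_j^p=1$ on $S$. Then $\sum_j\|\chi_jF\|_p^p=\|F\|_p^p$ for every $F$. Take the $\ell^p$ norm of (\ref{5.12}) in $j$, and use the Minkowski and Cauchy--Schwarz inequalities. With $K'=\max_jK_{x_j}$ we get
$$X\le\Big(\frac{K'}h\|u_t\|_p\|e(u)\|_p\Big)^{1/2}+C\sqrt{Q(Q+X)} .$$
For small $h$ the last term is at most $\eps X+C(\|u\|_p+\|e(u)\|_p)$. Absorbing $\eps X$ and squaring, we obtain (\ref{3.1}) with $K=(1+\eps)(1-\eps)^{-2}K'$.

The interval $I=(-c_0h,c_0h)$ always satisfies (\ref{5.3}), and this proves the first assertion. Under (\ref{2.1}) the functions $g_i$ are continuous, so for small $\rho$ and $h$ we may take
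\begin{equation}
\label{5.13}
I=\frac h{1+\eps}\big(-g_1(x),g_2(x)\big),\qquad\sigma=\frac{\tau(x)}{1+\eps},\qquad\beta=(1+\eps)^2 .
\end{equation}
We may also assume $\gamma_p(E,2\rho)\le(1+\eps)\gamma_p(x)$. Then $K'\le(1+\eps)^{11}K_*$, so every $K>K_*$ is admissible.

\medskip
\textbf{Step 2. Optimality.} Fix $x\in S$, and write $\tau=\tau(x)$ and $t_0=h(g_2(x)-g_1(x))/2$. Given any $w\in W^{2,p}_\rho(E)$ and $v\in W^{1,p}_\rho(E,\R^d)$, define $u\in W^{1,p}(\Omega^h,\R^{d+1})$ by
\begin{equation}
\label{5.14}
u'=v-(t-t_0)\nabla w,\quad u_t=w,\qquad\text{so that}\quad
\nabla\hat U=\begin{bmatrix}\nabla v-(t-t_0)\nabla^2w&-\nabla w\\ \nabla w^T&0\end{bmatrix},
\end{equation}
and by $u=0$ outside the chart. As $\rho,h\to0$, the endpoints of $J(z)$ are $t_0\pm h(\tau/2+o(1))$, uniformly in $z\in E\cap B_\rho$.

Choose a sequence of functions $w\in W^{2,p}_\rho(E)$, with $\rho\to0$, such that
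$$|w|_p=1,\qquad|\nabla^2w|_p=:\ell^{-2},\qquad\ell^2|\nabla w|_p^2\to\gamma_p(x).$$
By (\ref{4.2}), $\ell\le2\rho\to0$. Take $v=0$ and $h=\ell^{3/2}$. Then $\|u\|_p=O(1)$ and $\|u_t\|_p\to\tau^{1/p}$. By (\ref{5.1}), $\|G\|_\cD=O(1/\ell)$ and $\|A^TGA-\nabla\hat U\|_\cD=O(1)$. The symmetric part of $\nabla\hat U$ consists of the block $-(t-t_0)\nabla^2w$, whose norm is of order $h/\ell^2=\ell^{-1/2}$. Therefore
$$\|\nabla u\|_p^2=(1+o(1))\frac{2\tau^{2/p}\gamma_p(x)}{\ell^2},\qquad
\|e(u)\|_p=(1+o(1))\frac{\tau^{1+1/p}\,h}{2(p+1)^{1/p}\,\ell^2}.$$
It follows that
$$\frac{\|u\|_p^2+\|e(u)\|_p^2}{\|\nabla u\|_p^2}\to0,\qquad
\frac{h\|\nabla u\|_p^2}{\|u_t\|_p\|e(u)\|_p}\to\frac{4(p+1)^{1/p}\gamma_p(x)}{\tau(x)} .$$
As $x$ is arbitrary, (\ref{3.1}) forces $K\ge K_*$; in particular $K_*$ is finite. Formula (\ref{3.3}) follows from Lemma~\ref{lem:4.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.2}]
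\textbf{Step 1. The upper bound.} Let $p=2$. Take any sequence $h\to0$ and fields $u=u_h$ with $\|u\|_2^2+\|e(u)\|_2^2=1$. By Theorem~\ref{th:3.1}, $X^2\le C/h$, so $hX\to0$ and $Q\le C$. We may assume that $hX^2$ converges, and we are then free to pass to subsequences.

Fix $x\in S$, write $\Pi=\Pi_x$, and use the interval (\ref{5.13}). Since $f\in C^2$, we may take $\rho$ so small that
$$|U_{d+1}\nabla^2f-u_t\Pi|\le\eps|U|\quad\text{on }\cD,\qquad\eta(E,\Pi,2\rho)\le(1+\eps)\eta(x).$$
Let $v_h,w_h,\phi_h$ be the moments (\ref{5.5}), and put $m_h=\chi(e(v_h)-w_h\Pi)$. By (\ref{5.10}) and the bound $|w_h-\av{u_t}|\le Ch\av{|G|}$,
$$|m_h-\chi\av H|\le\eps\chi\av{|U|}+Ch\av{|G|}.$$
For $p=2$ the function $k'$ is a multiple of $t-t_0$, so it is orthogonal to the constants on $I$. Bessel's inequality therefore improves (\ref{5.4}) to
$$|\av H|^2+\frac{\sigma^2h^2}{12}\Big|\int_Ik'H\,dt\Big|^2\le\av{|H|^2}.$$
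Combining the last two estimates with (\ref{5.7}) and (\ref{5.11}), we get
\begin{equation}
\label{5.15}
\sigma\Big(|\chi w_h|_2^2+|m_h|_2^2+\frac{\sigma^2h^2}{12}|e(\chi\phi_h)|_2^2\Big)
\le(1+\eps)^4\big(\|\chi u\|_2^2+\|\chi e(u)\|_2^2\big)+o(1).
\end{equation}

Cutting off $v_h$ creates the term $\sym(v_h\otimes\nabla\chi)$, which need not be small. We remove it by subtracting weak limits. By (\ref{5.6}), along a subsequence $w_h\rightharpoonup w$ in $L^2(\omega)$, and $v_h\to v$ weakly in $W^{1,2}(\omega)$ and strongly in $L^2(\omega)$. Then $m_h\rightharpoonup m=\chi(e(v)-w\Pi)$. Choose smooth functions $\tilde w_h\to w$ in $L^2(\omega)$, converging so slowly that $\sqrt h\,|\nabla\tilde w_h|_2\to0$. Put
$$W_h=\chi(w_h-\tilde w_h),\qquad V_h=\chi(v_h-v).$$
Up to terms that tend to zero in $L^2$, we have $W_h=\chi w_h-\chi w$ and $e(V_h)-W_h\Pi=m_h-m$. Since $F_h\rightharpoonup F$ implies $|F_h-F|_2^2=|F_h|_2^2-|F|_2^2+o(1)$, we conclude that
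\begin{equation}
\label{5.16}
N_h^2:=N_\Pi(W_h,V_h)^2\le|\chi w_h|_2^2+|m_h|_2^2+o(1).
\end{equation}
Also $\sqrt h\,|\nabla W_h+\chi\phi_h|_2\to0$ by (\ref{5.6}), while $N_h$ and $h|e(\chi\phi_h)|_2$ are bounded. Now (\ref{4.5}) gives
\begin{align*}
h|\chi\phi_h|_2^2&\le(1+\eps)^2\eta(x)\,N_h\,h|e(\chi\phi_h)|_2+o(1)\\
&\le(1+\eps)^2\eta(x)\frac{\sqrt3}\sigma\Big(N_h^2+\frac{\sigma^2h^2}{12}|e(\chi\phi_h)|_2^2\Big)+o(1).
\end{align*}
By (\ref{5.9}), (\ref{5.13}), (\ref{5.15}) and (\ref{5.16}),
$$h\|\chi\nabla u\|_2^2\le(1+\eps)^{11}\,\frac{2\sqrt3\,\eta(x)}{\tau(x)}\big(\|\chi u\|_2^2+\|\chi e(u)\|_2^2\big)+o(1).$$
Sum over finitely many cutoffs with $\sum\chi_j^2=1$, and let $h\to0$ and then $\eps\to0$. This proves the upper bound in (\ref{3.4}).

\medskip
\textbf{Step 2. The lower bound.} Fix $x\in S$ and write $\tau=\tau(x)$. Consider a sequence of pairs $(w,v)$ admissible in (\ref{2.2}), with $\rho\to0$, and a sequence of thicknesses $h$, such that
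\begin{equation}
\label{5.17}
N_\Pi(w,v)=1,\qquad|\nabla^2w|_2=:\ell^{-2},\qquad\ell^2|\nabla w|_2^2\to\eta_0>0,\qquad\frac{h}{\ell^2}\to\frac{2\sqrt3}{\tau}.
\end{equation}
By (\ref{4.2}), $\ell=O(\rho)$, $|\nabla v|_2=O(1)$ and $|v|_2=O(\rho)$. For the field (\ref{5.14}) we thus have $\|u'\|_\cD\to0$ and $h\|G\|_\cD\to0$. Since $\partial_jn$ is tangential, $|U\cdot\partial_jn|\le C|u'|$. Also $\|U_{d+1}\nabla^2f-w\Pi\|_\cD\to0$. By (\ref{5.1}), up to an error that tends to zero in norm, the matrix $\sym(A^TGA)$ consists of the single block $e(v)-w\Pi-(t-t_0)\nabla^2w$. Hence
$$\|u\|_2^2+\|e(u)\|_2^2=\tau\Big(1+\frac{\tau^2h^2}{12\ell^4}\Big)+o(1)\to2\tau,\qquad
h\|\nabla u\|_2^2=2\tau h|\nabla w|_2^2+o(1)\to4\sqrt3\,\eta_0 .$$
So $\liminf hK_{II}\ge2\sqrt3\,\eta_0/\tau$ along the sequence. By the definition of $\eta(x)$ we can arrange $\eta_0=\eta(x)$, and (\ref{3.4}) follows.

Suppose now that $\partial S$ is piecewise $C^{1,1}$. By Lemma~\ref{lem:4.3} there is a pair $(w,v)$ on $T_x$ whose quotient $\eta_0$ in (\ref{2.2}) is as close to $\eta(x)$ as we wish. After normalization, the pairs $(w_\lambda\circ\Psi,v_\lambda\circ\Psi)$ built from (\ref{4.3}) satisfy the first three conditions in (\ref{5.17}) as $\lambda\to0$, and $\ell/\lambda$ has a positive limit. Taking for $\lambda$ a suitable multiple of $\sqrt h$, we satisfy (\ref{5.17}) along any given sequence $h\to0$. Thus the limit exists. Formula (\ref{3.5}) follows from (\ref{4.6}).
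\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3.3}]
For $\lambda>0$ the optimal constant in
\begin{equation}
\label{5.18}
\|\nabla u\|_2^2\le K_{h,\lambda}\big(\lambda^2\|u\|_2^2+\|e(u)\|_2^2\big)
\end{equation}
is $K_{II}(\lambda\Omega^h)$. The dilation replaces $\tau$ by $\lambda\tau$ and $\mu$ by $\mu/\lambda$, so (\ref{3.5}) gives
$$hK_{h,\lambda}\to M_\lambda:=\max_S\frac{2\sqrt3}{\tau\sqrt{\lambda^2+\mu^2}} .$$
The test fields of Step~2 above are supported in a vanishing fraction of the volume, so they satisfy $\min_B\|\nabla u-B\|_2=(1+o(1))\|\nabla u\|_2$. Hence $\liminf hK_I\ge M_\lambda$.

For the converse we use two known facts about a smooth closed connected surface of positive Gaussian curvature. Let $\Upsilon(y)$ be the symmetric part of the tangential block of $\nabla_Sy$. First, the $L^2(S)$ distance of any $y\in W^{1,2}(S,\R^3)$ from $\ker\Upsilon$ is at most $C\|\Upsilon(y)\|_{L^2(S)}$ \cite[Section~2.2]{Yao}. Second, the elements of $\ker\Upsilon$, which are smooth by elliptic regularity, are infinitesimal rigid motions \cite[Chapter~12]{Spivak}.

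Let $\bar u$ be the average of $u$ over $|t|<c_0h$. Subtracting an infinitesimal rigid motion from $u$, we may assume that $\bar u$ is orthogonal to $\ker\Upsilon$ in $L^2(S)$. The formula $\partial_jU=G(a_j+t\partial_jn)$ gives $\|\Upsilon(\bar u)\|_{L^2(S)}\le C(\|e(u)\|_2+hX)$, and $\partial_tU=Gn$ gives $\|u-\bar u\|_2\le ChX$. Thus $\|u\|_2\le C(\|e(u)\|_2+hX)$. Insert this in (\ref{5.18}) and absorb the term containing $h^2K_{h,\lambda}X^2$. This yields $\limsup hK_I\le(1+C\lambda^2)M_\lambda$, with $C$ independent of $\lambda$. Now let $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.4}]
In this proof $I=(-c_0h,c_0h)$, and
$$Q=\|u\|_p+\|D\|_p+hX,\qquad Y^2=h^{-1}\|u_t\|_p\|D\|_p+Q(Q+X).$$
Note that $\|D\|_p\le X$. Fix $x\in S$, a cell $\omega$, a cutoff $\chi$ equal to $1$ near the origin, and the fields $R,\tilde R$ of Lemma~\ref{lem:5.1}.

\medskip
\textbf{Step 1. The normal row.} Put $w=\av{u_t}$ and $\psi_i=n\cdot(\tilde R-\Id)a_i$. By (\ref{5.1}) and (\ref{5.2}),
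$$|w|_p\le C\|u_t\|_p,\qquad|\nabla w-\psi|_p\le CQ,\qquad|\psi|_p+|\nabla\psi|_p\le C(h^{-1}\|D\|_p+X).$$
Applying (\ref{4.4}) to $\chi w$ and $-\chi\psi$, we get
\begin{equation}
\label{5.19}
|\chi\psi|_p\le CY .
\end{equation}
The same argument with a constant vector in place of $n$ bounds $|\chi(\tilde R-\Id)a_i|_p^2$ by $C(h^{-1}\|u\|_p\|D\|_p+Q(Q+X))$. A proper rotation satisfies $|R-\Id|\le C\sum_{i\le d}|(R-\Id)a_i|$. Summing over a finite cover and absorbing the terms with $X$, we see that Harutyunyan's estimate (\ref{1.5}) also holds under our hypotheses.

\medskip
\textbf{Step 2. The tangential block.} Let $\omega'=\omega_{\rho'}\subset\omega$ be a smaller cell on which $\chi=1$. In Steps~2 and~3 the norms $|\cdot|_p$ are taken over $\omega'$, and $C_1$ denotes constants independent of $\rho'$.

Let $P(z)=\Id+O(\rho')$ be the rotation obtained by orthonormalizing the columns of $A$. Its last column is $n$. Denote by $R'$ the upper left $d\times d$ block of $P^TRP$, and by $(b^T,s)$ its last row. Then $s=n\cdot Rn$ and $|b|^2=1-s^2$. Also $|b|\le C(|\psi|+|R-\tilde R|)$, so $|b|_p\le CY$ by (\ref{5.19}). Since $R'^TR'=\Id-b\otimes b$ and $\det R'=s$, the signed singular values of $R'$ are $1,\dots,1,s$. Consequently
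\begin{equation}
\label{5.20}
\dist(R',SO(d))\le1-s\le|b|+2s_-,\qquad|R-\Id|\le|R'-\Id|+3|b|+2s_- .
\end{equation}
For $v=\av{u'}$, formulas (\ref{5.1}) and (\ref{5.2}) and the bound $|A-P|\le C_1\rho'$ give
\begin{equation}
\label{5.21}
|\Id+\nabla v-R'|_p\le C_1\rho'|R-\Id|_p+CQ .
\end{equation}

Apply (\ref{2.3}) to $z+v(z)$ on $\omega'$, and call the resulting rotation $R_0$. By the Poincar\'e inequality there is a vector $c$ with $|v-(R_0-\Id)z-c|_p\le C_1\rho'|\Id+\nabla v-R_0|_p$. Since $\omega'$ contains a ball of radius comparable to $\rho'$, we also have $\rho'|R_0-\Id|_p\le C_1|(R_0-\Id)z+c|_p$. Together these give
$$|\nabla v|_p\le C_1|\dist(\Id+\nabla v,SO(d))|_p+C|v|_p .$$
Combining this with (\ref{5.20}) and (\ref{5.21}), we find
$$|R-\Id|_p\le C_1\rho'|R-\Id|_p+C(Y+|s_-|_p).$$
Fix $\rho'$ so that $C_1\rho'\le1/2$, and cover $S$ by finitely many of the corresponding neighborhoods. By (\ref{5.2}),
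\begin{equation}
\label{5.22}
X\le CY+C\sum|s_-|_p,
\end{equation}
where the sum runs over the charts. Again by (\ref{5.2}), $|s_-|_p\le C(\|(n\cdot\nabla y\,n)_-\|_p+\|D\|_p)$. Absorbing the terms of $Y$ that contain $X$ proves (i).

\medskip
\textbf{Step 3. The bending regime.} Let $\delta_0\in(0,1)$ be a small constant, depending only on the cover and fixed below. If $X\ge\delta_0$, then $h^{-1}\|u\|_p\|D\|_p\le\Lambda\delta_0^{-1}\|u\|_pX$. In that case (\ref{1.5}) gives $X\le C(\|u\|_p+\|D\|_p)$, which implies (ii).

Let $X<\delta_0$. We bound the set where the normal is reversed by the transition layer around it. This device is familiar from two-well rigidity \cite{CS}, and Chen and Yao \cite{CY} use a version of it for clamped shells. The function $\tilde s=1+n\cdot(\tilde R-\Id)n$ satisfies
$$|\tilde s-s|\le|R-\tilde R|,\qquad|\tilde s-1|_p\le CX,\qquad|\nabla\tilde s|_p\le C(\Lambda+1).$$
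Choose $\delta_0$ so that $\tilde s\ge1/2$ on at least half of $\omega'$, in each chart. Put
$$\zeta=\min\{1,\max\{0,2-4\tilde s\}\},\qquad Z=\{z\in\omega':1/4<\tilde s<1/2\}.$$
At each point of $Z$, either $|R-\tilde R|\ge1/4$, or $0<s<3/4$ and hence $|b|\ge1/2$. Thus $|Z|^{1/p}\le CY$. Let $1/p_*=1/p+1/d$; then $1\le p_*<d$ because $p\ge d\ge2$. As $\zeta$ vanishes on half of $\omega'$, the Sobolev--Poincar\'e and H\"older inequalities give
$$|\zeta|_p\le C|\nabla\zeta|_{p_*}\le C|Z|^{1/p}|\nabla\tilde s|_d\le C(\Lambda+1)Y .$$
Pointwise $s_-\le\zeta+|R-\tilde R|$. So (\ref{5.22}) becomes $X\le C(\Lambda+1)Y$, and (ii) follows by absorption as before.

\medskip
\textbf{Step 4. A pleat.} Let $\Omega^h=(-1,1)^d\times(-h,h)$, $0<L<1/2$, and $h$ small. Define a continuous function $\theta(z_1)$ as follows. It vanishes for $z_1\le0$, rises to $\pi$ with slope $1/(2h)$, equals $\pi$ on an interval of length $L$, returns to $0$ with slope $-1/(2h)$, and then remains $0$. Let $y$ fix the coordinates $z_2,\dots,z_d$, and let
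$$(y_1,y_{d+1})=\int_0^{z_1}(\cos\theta,\sin\theta)+t\,\big(-\sin\theta(z_1),\cos\theta(z_1)\big).$$
The image consists of three disjoint flat layers at heights $0$, $4h$ and $8h$, joined by two half-turns. So $y$ is injective, and $\det\nabla y=1-t\theta'\ge1/2$. Moreover $D\le|t\theta'|\le1/2$, and $D=0$ outside the half-turns. Therefore, with constants independent of $L$ and $h$,
$$\|D\|_p\le Ch^{1/p},\qquad|u_t|\le10h,\qquad|u|\le C(L+h),\qquad\|\nabla u\|_p\ge L^{1/p}.$$
If (\ref{3.6}) held without its last term, letting $h\to0$ would give $L^{2/p}\le CL^2$ for all $L\in(0,1/2)$. This is false because $p>1$, and (iii) is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} E. Andreou, G. Dassios and D. Polyzos. Korn's constant for a spherical shell. \textit{Quart. Appl. Math.} 46, 1988.

\bibitem{CY} L.-B. Chen and P.-F. Yao. Rigidity estimate for hyperbolic shells and its application in $\Gamma$-limit theory. arXiv:2606.15827.

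\bibitem{CS} S. Conti and B. Schweizer. Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance. \textit{Comm. Pure Appl. Math.} 59, 2006.

\bibitem{EPT} D. Engl, P. Plucinsky and I. Tobasco. Variational derivation of the Flamant solution for a nonlinear elastic wedge. arXiv:2605.17485.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \textit{Comm. Pure Appl. Math.} 55, 1461--1506, 2002.

\bibitem{GH} Y. Grabovsky and D. Harutyunyan. Exact scaling exponents in Korn and Korn-type inequalities for cylindrical shells. \textit{SIAM J. Math. Anal.} 46, 2014.

\bibitem{Griso} G. Griso. Decompositions of displacements of thin structures. \textit{J. Math. Pures Appl.} 89, 2008.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \textit{Inequalities.} Second edition, Cambridge University Press, 1952.

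\bibitem{H1} D. Harutyunyan. Gaussian curvature as an identifier of shell rigidity. \textit{Arch. Ration. Mech. Anal.} 226, 2017. arXiv:1606.03613.

\bibitem{H2} D. Harutyunyan. On the Korn interpolation and second inequalities in thin domains. \textit{SIAM J. Math. Anal.} 50, 2018. arXiv:1709.04572.

\bibitem{H3} D. Harutyunyan. The sharp $L^p$ Korn interpolation and second inequalities in thin domains. arXiv:1809.04439.

\bibitem{H4} D. Harutyunyan. The asymptotically sharp geometric rigidity interpolation estimate in thin bi-Lipschitz domains. arXiv:1902.03311.

\bibitem{KV} R. V. Kohn and M. Vogelius. A new model for thin plates with rapidly varying thickness. II: A convergence proof. \textit{Quart. Appl. Math.} 43, 1985.

\bibitem{NR} S. Neukamm and K. Richter. Linearization and homogenization of nonlinear elasticity close to stress-free joints. arXiv:2406.04831.

\bibitem{PT} R. Paroni and G. Tomassetti. Asymptotically exact Korn's constant for thin cylindrical domains. \textit{C. R. Math. Acad. Sci. Paris} 350, 749--752, 2012.

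\bibitem{Spivak} M. Spivak. \textit{A Comprehensive Introduction to Differential Geometry,} Vol.~V. Publish or Perish, 1979.

\bibitem{Yao} P.-F. Yao. Optimal exponentials of thickness in Korn's inequalities for parabolic and elliptic shells. arXiv:1807.11114.

\end{thebibliography}

\end{document}
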